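\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\D}{\partial}
\newcommand{\Db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fin}{\hfill$\square$}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{ghomi}{Extension Theorem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\title{Closed Hyperbolic Surfaces in Projective Space,\\
Their Deformations and Two Conjectures of Arnold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
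\maketitle

\begin{abstract}
\noindent
Arnold conjectured that a closed surface of $\RP^3$ with everywhere indefinite second fundamental form can be deformed to a hyperboloid through surfaces of the same kind, and that it is star-shaped with respect to two skew lines. We prove that the star-shaped surfaces of this kind form a contractible space, so that the second conjecture implies the first. The second conjecture turns out to be false. We construct the deformation also for a class that contains our counterexamples: the surfaces having at each point a supporting line on either side. For surfaces outside these two classes the first conjecture remains open. The proofs use an elliptic equation on the torus and convex cones in the space of bivectors.
\end{abstract}

%=====================================================================
\section{Introduction}

\paragraph{1.1 Deforming Hyperbolic Surfaces.}
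By Hadamard's theorem, a closed connected surface of $\R^3$ with definite second fundamental form bounds a convex body. Minkowski sums deform it to a sphere, and the form stays definite on the way.

Projective space contains a second closed quadric, the one-sheeted hyperboloid. Its second fundamental form is everywhere indefinite. A surface with this property is called \emph{hyperbolic}. Unless stated otherwise, our surfaces are smooth, closed, connected and embedded in $\RP^3$. A \emph{hyperbolic isotopy} is an isotopy through hyperbolic surfaces.

Kazarian and Uribe-Vargas \cite{KU} showed that, in a component $H$ of the hyperbolic domain of a generic surface, the algebraic number of projective umbilics is $\chi(H)$, and that the algebraic number of godrons on $\D H$ is $2\chi(H)$. If $H$ is the whole surface, its asymptotic lines force $\chi(H)=0$. The Klein bottle does not embed in $\RP^3$ \cite{BW}, so the surface is a torus, and it divides $\RP^3$ into two \emph{sides}. Thus these counts take the same value on all generic hyperbolic surfaces.

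Arnold \cite{Arnold88,ArnoldP} expected much more, namely that all hyperbolic surfaces resemble the hyperboloid as closely as ovaloids resemble the sphere. For a hyperbolic surface $S$, his conjectures read as follows (for the last two see also \cite{KN2}).
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item $S$ is hyperbolically isotopic to a hyperboloid.
\item Each side of $S$ contains a line.
\item There are lines $L_1,L_2$, one on each side, such that every line joining them meets $S$ in exactly two points.
\end{enumerate}

The closest earlier work is that of Khovanskii and Novikov. They proved (A2) for convex-concave bodies, which have convex sections by the planes through some exterior line \cite{KN1}. They also proved affine versions of (A2) and (A3) for surfaces asymptotic to a quadratic cone, and showed that the affine (A2) fails for other asymptotics \cite{KN2}. Small perturbations of the hyperboloid were studied in \cite{OT}.

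For convex-concave bodies (A1) can be handled by Minkowski sums of the sections, and we know of no result on it beyond that class. The difficulty is that the indefinite quadratic forms do not form a convex set. There is no reason for a linear interpolation to stay hyperbolic, even between graphs that are $C^1$-close.

\medskip
We use two definitions. A surface is \emph{star-shaped} with respect to skew lines $L_1,L_2$ if it misses both lines and crosses each segment joining them exactly once, transversally. A \emph{supporting line} of $S$ at $x$ is a line that meets $S$ only at $x$ and has exactly $2$-point contact there. Apart from $x$, it lies on one side of $S$.

\begin{theorem}\label{main}
The following statements hold for hyperbolic surfaces of $\RP^3$.
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item Those which are star-shaped with respect to two given skew lines form a contractible space in the $C^\infty$ topology.
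\item If $S$ has at every point a supporting line on each side, then $S$ is hyperbolically isotopic to a hyperboloid.
\item There are surfaces as in {\rm(b)} for which {\rm(A3)} is false.
\end{enumerate}
\end{theorem}

Property (A3) does not ask for transversality, but a small perturbation supplies it. We obtain the following.

\begin{corollary}\label{cor}
A hyperbolic surface that satisfies {\rm(A3)} also satisfies {\rm(A1)}.
\end{corollary}

\begin{example*}
Every hyperbolic surface that is $C^1$-close to a hyperboloid is star-shaped, so it is hyperbolically isotopic to that hyperboloid. No bound on its curvatures is needed, and its asymptotic lines may turn any number of times inside a small disc. At the other extreme, the Hopf torus over any Jordan curve of the sphere satisfies the hypothesis of (b), however much the curve spirals (\S2.3). So do all surfaces sufficiently $C^2$-close to it.
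\end{example*}

\begin{remark*}[\textbf{on what is not proved}]
Theorem~\ref{main} falls short of (A1) in full generality. We do not know whether every hyperbolic surface can be deformed into one of the classes (a) and (b).
\end{remark*}

\paragraph{1.2 The Distortion.}
A star-shaped surface is the graph of a function $u$ on a flat torus. Its second fundamental form has a trace $\tau$ and a traceless part $\Phi$, which we regard as a complex number. The surface is hyperbolic exactly when $|\tau|<|\Phi|$. We call
\[
a=\operatorname{artanh}\bigl(\tau/|\Phi|\bigr)
\]
the \emph{distortion}. It can be any real number, and it vanishes on the hyperboloid $u=0$. To prove (a) we contract the distortion linearly to zero and recover the surface from it by solving an elliptic equation.

The equation contains an unknown constant, as in the cell problems of homogenisation \cite{Evans}. The estimates use the Beltrami inequality in the manner of Morrey, Bojarski and Nirenberg \cite{AIM,Nirenberg}. Their main consequence here is a Harnack inequality for $\Phi$, which prevents flat points from appearing.

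\paragraph{1.3 Cones of Lines.}
The oriented lines of $\RP^3$ are the null rays of a quadratic form of signature $(3,3)$ on $\Lambda^2\R^4$. Take a smooth strictly convex cone $C$ in this space. We show that the lines belonging to $C$ fill a domain whose boundary is hyperbolic wherever it is regular. We also show that every surface in (b) is a component of such a boundary. A partial symmetry of the situation then lets us move $C$ to a round cone without creating singularities, and in the limit the surface becomes a Hopf torus.

The description of lines in this space is the one used by Gluck and Warner \cite{GW} for great circle fibrations. The hypothesis of (b) is a real analogue of strong linear convexity in complex analysis \cite{APS}. The interpolation of cones is adapted from the proximal average of convex functions \cite{BGLW}.

\medskip
{\footnotesize\noindent
\textbf{Organisation of the paper}. Section~\ref{s2} collects formulas for graphs, lines and Hopf tori. Section~\ref{s3} solves the equation for the distortion, and Section~\ref{s4} studies the surfaces defined by convex cones. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{s5}. The a priori estimates needed in Section~\ref{s3} are left to Section~\ref{s6}.\par}

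%=====================================================================
\section{Properties of surfaces related to lines}\label{s2}

\paragraph{2.1 Graphs over the Torus.}
Identify $\R^4$ with $\C^2$ so that $L_1=\{z_2=0\}$ and $L_2=\{z_1=0\}$. A point of $\RP^3$ off these lines is represented by a vector $(e^{i\theta},e^{u+i\f})$. Here $u\in\R$, and $(\theta,\f)$ lies in the flat torus $T$ obtained by dividing $\R^2$ by the lattice spanned by $(\pi,\pi)$ and $(\pi,-\pi)$. Thus
\[
\RP^3\setminus(L_1\cup L_2)=T\times\R .
\]
The segments joining $L_1$ to $L_2$ are the vertical lines of this product. The star-shaped surfaces are the graphs of the smooth functions $u$ on $T$.

Along a graph put $X=(e^{i\theta},e^{u+i\f})$. The real linear form
\[
\nu(z_1,z_2)=\Re\bigl((1+iu_\f)\,e^{-u-i\f}z_2\bigr)-\Re\bigl((1-iu_\theta)\,e^{-i\theta}z_1\bigr)
\]
vanishes on $X$, $X_\theta$ and $X_\f$. Applying it to the second derivatives of $X$ gives the second fundamental form, up to a factor:
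\[
B=\begin{pmatrix}u_{\theta\theta}+1+u_\theta^2&u_{\theta\f}\\ u_{\theta\f}&u_{\f\f}-1-u_\f^2\end{pmatrix}.
\]
With $\D=\frac12(\D_\theta-i\D_\f)$, its trace and traceless part are
\begin{equation}\label{tauPhi}
\begin{aligned}
\tau&=B_{11}+B_{22}=4\,\D\Db u+u_\theta^2-u_\f^2,\\
\Phi&=B_{11}-B_{22}-2iB_{12}=4\,\D^2u+2+|\nabla u|^2 .
\end{aligned}
\end{equation}
Since $4\det B=\tau^2-|\Phi|^2$, \emph{the graph is hyperbolic if and only if $|\tau|<|\Phi|$}. Write $\mathcal S$ for the set of $u\in C^\infty(T)$ with this property. The constant functions belong to $\mathcal S$, and their graphs are hyperboloids.

\paragraph{2.2 Lines as Bivectors.}
On $V=\Lambda^2\R^4$ consider the form $\langle\omega,\omega'\rangle=\omega\wedge\omega'/\mathrm{vol}$, of signature $(3,3)$. The nonzero null vectors are the decomposable ones, and each represents an oriented line. Two lines meet if and only if their product vanishes. Otherwise its sign is the linking number of their lifts to $S^3$.

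The lines through a point $x$ form the $3$-dimensional subspace
\[
\alpha_x=x\wedge\R^4,\qquad\text{and}\qquad \alpha_x^\perp=\alpha_x .
\]
We use the same letter for a point and for a vector representing it, and likewise for lines.

\paragraph{2.3 Hopf Tori.}
Let $\pi:\RP^3\to\CP^1$ be the Hopf fibration, whose fibres are the complex lines of $\C^2$. The \emph{Hopf torus} over a smooth Jordan curve $\gamma$ is $\pi^{-1}(\gamma)$ (cf.~\cite{Pinkall}). The Hopf torus over a circle is a hyperboloid.

\emph{Every Hopf torus is hyperbolic.} Indeed, parametrise it by $X=e^{it}x(s)$, where $x(s)\in\C^2$ lifts $\gamma$. Then $X_{tt}=-X$, so the fibres are asymptotic, while
\[
|\det\nolimits_\R(X,X_t,X_s,X_{st})|=|\det\nolimits_\C(x,x')|^2\ne0 .
\]
Any smooth Jordan curve of the sphere is isotopic to a circle. Hence \emph{every Hopf torus is hyperbolically isotopic to a hyperboloid}.

\emph{A Hopf torus has at every point a supporting line on each side.} A line that is not a fibre is mapped by $\pi$ diffeomorphically onto a circle. Every circle through $\pi(x)$ arises in this way from a line through $x$. It suffices to take two small circles tangent to $\gamma$ at $\pi(x)$, one on each side.

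%=====================================================================
\section{The equation for the distortion}\label{s3}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Given $a\in C^\infty(T)$ and $R\ge0$, we look for a function $u$ and a constant $c$ such that
\begin{equation}\label{eq}
\tau=\mu\,|\Phi|,\qquad\text{where}\quad \mu=\tanh\bigl(\chi(|\nabla u|^2-R)\,a+c\bigr).
\end{equation}
The cut-off is essential for the gradient estimate: at steep points it makes the equation invariant under the translations of $T$.

\begin{proposition}\label{solve}
For every $(a,R)$, equation \eqref{eq} has exactly one solution $(u,c)$ with $u\in\mathcal S$ of mean value zero. The function $u=U(a,R)$ depends continuously on $(a,R)$ in the $C^\infty$ topology.
\end{proposition}

We shall use repeatedly that the operator
\begin{equation}\label{elliptic}
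v\longmapsto \Delta v-\Re\,(4\beta\,\D^2v)
\end{equation}
is uniformly elliptic whenever the complex function $\beta$ satisfies $\sup|\beta|<1$.

\begin{proof}
\emph{Uniqueness.} Let $(u_1,c_1)$ and $(u_2,c_2)$ be solutions with $c_1\ge c_2$, and put $v=u_1-u_2$. The coefficient $\mu$ is increasing in $c$ and Lipschitz in $\nabla u$. Therefore
\[
\tau_1-\tau_2\ \ge\ \mu_2\,(|\Phi_1|-|\Phi_2|)-C|\nabla v|
\]
for some constant $C$. Moreover
\[
|\Phi_1|-|\Phi_2|=\Re\bigl(\beta_0(\Phi_1-\Phi_2)\bigr),\qquad
\beta_0=\frac{\overline\Phi_1+\overline\Phi_2}{|\Phi_1|+|\Phi_2|},\qquad|\beta_0|\le1 .
\]
By \eqref{tauPhi}, we get $\Delta v-\Re(4\mu_2\beta_0\,\D^2v)\ge-C'|\nabla v|$ on the closed surface $T$. The strong maximum principle shows that $v$ is constant, hence zero. Then $c_1=c_2$, because $\Phi\ne0$.

\smallskip
\emph{Perturbation.} Where $\Phi\ne0$, equation \eqref{eq} is smooth in all its arguments. Its linearisation at a solution is
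\[
(v,\dot c)\longmapsto \mathcal Lv-\dot c\,(1-\mu^2)|\Phi| .
\]
Here $\mathcal L$ has principal part \eqref{elliptic} with $\beta=\mu\overline\Phi/|\Phi|$, and it has no term of order zero. Restrict $v$ to the functions of class $C^{j+2,\alpha}$ with mean value zero. The linearisation is then a Fredholm operator of index zero into $C^{j,\alpha}$.

It is injective. For an element of its kernel, evaluation at a maximum of $v$ gives $\dot c\le0$, and evaluation at a minimum gives $\dot c\ge0$. So $\mathcal Lv=0$, and $v=0$ by the strong maximum principle.

The implicit function theorem now shows that solutions persist when $(a,R)$ varies. They are smooth by elliptic regularity \cite[Ch.~17]{GT}. As $j$ is arbitrary and the solution is unique, it depends continuously on $(a,R)$ in $C^\infty$.

\smallskip
\emph{Existence.} Replace $a$ by $sa$, with $0\le s\le1$. For $s=0$ we have the solution $(0,0)$, for which $\Phi=2$. Suppose that it has been continued over an interval $[0,s_*)$ with $s_*\le1$. By continuity, the map $\Phi:T\to\C\setminus0$ is null-homotopic for each of these solutions.

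Proposition~\ref{estimate} below bounds $c$, the $C^{2,\alpha}$ norm of $u$, and $1/|\Phi|$, uniformly in $s$. A subsequence therefore converges, as $s\to s_*$, to a solution with H\"older continuous second derivatives and with $\Phi\ne0$. The limit is smooth by elliptic regularity, and it belongs to $\mathcal S$ since $|\mu|<1$. By perturbation and uniqueness, the branch extends continuously to $s_*$ and a little beyond. Hence it reaches $s=1$.
\end{proof}

%=====================================================================
\section{Hyperbolic surfaces defined by convex cones}\label{s4}

\noindent\textit{\textbf{\small Oval Cones}}.
An \emph{oval cone} $C\subset V$ is the cone over a compact convex body of an affine hyperplane $\{\lambda=1\}$ whose boundary is smooth and has positive curvature. Its dual cone is
\[
C^*=\{\omega':\langle\omega',\omega\rangle\ge0\ \text{ for all }\omega\in C\}.
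\]
For each boundary ray $\ell$ of $C$ there is exactly one ray $\ell'$ of $C^*$ orthogonal to it. We call $\ell'$ the \emph{normal} at $\ell$.

\medskip
\noindent\textit{\textbf{\small Surface of a Cone}}.
Let $\Sigma(C)$ be the set of points $x\in\RP^3$ such that $\alpha_x$ meets $C\setminus0$ but not $\Int C$.

For such a point, $\alpha_x\cap C$ is a single ray $\ell$. The subspace $\alpha_x$ lies in the supporting hyperplane of $C$ along $\ell$, so the normal $\ell'$ belongs to $\alpha_x^\perp=\alpha_x$. Thus $\ell$ and $\ell'$ are both lines through $x$. We call $x$ \emph{regular} if these two lines are different.

Let $N$ be the gauge of the body $C\cap\{\lambda=1\}$ with respect to an interior point, and put $f=N^2-1$. Away from that point, $f$ is smooth and has positive definite Hessian. Set
\begin{equation}\label{F}
F(p)=\min_{A_p}f,\qquad A_p=\alpha_p\cap\{\lambda=1\}.
\end{equation}
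Near $\Sigma(C)$ the minimum is nondegenerate. So $F$ is smooth there, it depends smoothly on $C$, and $\Sigma(C)=\{F=0\}$.

\begin{lemma}\label{regular}
At a regular point $x$ we have $dF\ne0$, and $\Sigma(C)$ is hyperbolic.
\end{lemma}

\begin{proof}
Write $\ell=x\wedge a$ and $\ell'=x\wedge b$, where $x,a,b$ are independent. Scale them so that $\lambda(\ell)=1$ and $df_\ell=-\langle\ell',\cdot\,\rangle$. To differentiate the minimum \eqref{F} in a direction $v$, we may follow the point of $A_{x+\e v}$ proportional to $(x+\e v)\wedge a$. Since $\langle\ell',\ell\rangle=0$, this gives
\[
dF_x(v)=-\langle x\wedge b,\,v\wedge a\rangle .
\]
This form is nonzero. Its kernel is the plane containing $\ell$ and $\ell'$.

Let $p=x+\e a$, a point of $\ell$. Then $A_p$ contains $\ell$, and $f(\ell)=0$. We have $\langle\ell',p\wedge v\rangle=\e\langle x\wedge b,a\wedge v\rangle$, so the differential of $f|_{A_p}$ at $\ell$ has norm comparable to $|\e|$. Hence $F(p)\le-c\,\e^2$ for some $c>0$ and all small $\e$.

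Let $p=x+\e b$, a point of $\ell'$. Then $A_p\subset\ell'^\perp$, the tangent hyperplane of the body at $\ell$. Exterior multiplication by $p$ kills $A_p$, whereas $\ell\wedge p=\e\,x\wedge a\wedge b$. So the distance from $\ell$ to $A_p$ is at least a constant times $|\e|$. Hence $F(p)\ge c\,\e^2$.

The second fundamental form therefore has opposite signs on the tangent lines $\ell$ and $\ell'$.
\end{proof}

In particular, a compact component of $\Sigma(C)$ consisting of regular points is a hyperbolic surface, and it undergoes a hyperbolic isotopy when $C$ is slightly deformed.

\begin{lemma}\label{alternative}
After an arbitrarily small linear deformation of $C$, the interior of $C$ meets the interior of $C^*$ or that of $-C^*$.
\end{lemma}

\begin{proof}
Suppose that $\Int C$ does not meet $\Int(-C^*)$. By the separation theorem, there is $e\ne0$ such that $\langle e,\cdot\,\rangle$ is nonnegative on both $C$ and $C^*$. This means that $e\in C^*\cap C$.

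Choose an operator $Y$, self-adjoint for $\langle\,,\rangle$, with $Ye\in\Int C^*$, and put $G=I+\e Y$. For small $\e>0$,
\[
G^2e=e+2\e\,(Ye+O(\e))\in\Int C^* .
\]
As $(GC)^*=G^{-1}C^*$, the vector $Ge$ of $GC$ is interior to $(GC)^*$. So are the nearby interior points of $GC$.
\end{proof}

\begin{proposition}\label{cones}
Let $S$ be a compact component of $\Sigma(C)$ consisting of regular points. Then $S$ is hyperbolically isotopic to a hyperboloid.
\end{proposition}

\begin{proof}
\emph{Step 1: adapted coordinates.} Reversing the orientation of $\R^4$ replaces $C^*$ by $-C^*$ and does not change $\Sigma(C)$. By Lemma~\ref{alternative} we may therefore assume that there is a vector $e\in\Int C\cap\Int C^*$. Then $\langle e,e\rangle>0$. After scaling $e$, choose coordinates $(t,y,w)\in\R\times\R^3\times\R^2$ on $V$ in which
\[
e=(1,0,0),\qquad\langle\omega,\omega\rangle=t^2-|y|^2+|w|^2 .
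\]
The section of $C$ by $\{t=1\}$ is compact because $e\in\Int C^*$. It contains the origin in its interior because $e\in\Int C$. Hence
\[
C=\bigl\{t\ge\sqrt{2g(y,w)}\bigr\},
\]
where $g$ is positively homogeneous of degree $2$, and is smooth with positive definite Hessian away from the origin. Conversely, each such $g$ defines an oval cone.

The normal at a boundary point $(1,y,w)$ is $(1,g_y,-g_w)$. Consequently all points of $\Sigma(C)$ are regular provided that
\begin{equation}\label{cond}
\text{the system}\quad g_y=y,\quad g_w=-w\quad\text{has no nonzero solution.}
\end{equation}
A nonzero solution of this system for the function $\sigma g$, with $\sigma>0$, is a critical point of $(|y|^2-|w|^2)/2g$ with critical value $\sigma$. By Sard's theorem, we achieve \eqref{cond} on multiplying $g$ by a constant close to $1$.

\smallskip
\emph{Step 2: a convex parameter space.} Let $k(\xi,\eta)$ be the Legendre transform of $\tilde g=g+\frac12|w|^2$. It is homogeneous of degree $2$. Away from the origin it is smooth, and its Hessian $H$ is the inverse of that of $\tilde g$.

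Let $\Pi$ be the orthogonal projection onto the last two coordinates. The Hessian of $g$ is $H^{-1}-\Pi$. It is positive definite if and only if $H^{1/2}\Pi H^{1/2}<I$, that is, if and only if $\Pi H\Pi<I$. So the admissible functions $g$ correspond bijectively to the functions $k$, homogeneous of degree $2$ and smooth away from the origin, that satisfy
\begin{equation}\label{K}
\operatorname{Hess}k>0,\qquad k_{\eta\eta}<I .
\end{equation}
\emph{These conditions define a convex set.}

The system in \eqref{cond} says that $\nabla\tilde g(y,w)=(y,0)$, or equivalently that $\nabla k(y,0)=(y,w)$. Thus \eqref{cond} holds if and only if
\[
\psi(y)=k(y,0)-\tfrac12|y|^2
\]
has no critical point in $\R^3\setminus0$. By homogeneity, this means that $0$ is a regular value of $\psi$ on the unit sphere $S^2$.

\smallskip
\emph{Step 3: the deformation.} The function $k_0=\frac12|\xi|^2+\frac14|\eta|^2$ satisfies \eqref{K}. It corresponds to $g_0=\frac12(|y|^2+|w|^2)$. Put
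\[
k_\e=k_0+\e\,(k-k_0),\qquad0\le\e\le1,
\]
and let $g_\e$ and $C_\e$ be the corresponding functions and cones. The function $\psi$ associated with $k_\e$ is $\e\psi$. Hence \eqref{cond} holds for every $\e>0$.

Since $e\notin\alpha_p=\alpha_p^\perp$, the plane $A_p=\alpha_p\cap\{t=1\}$ is nonempty and misses the origin, for every $p\in\RP^3$. So
\[
F_\e(p)=\min_{A_p}g_\e-\tfrac12
\]
is smooth on $\RP^3\times[0,1]$. By Lemma~\ref{regular}, for $\e>0$ its zero level $\Sigma(C_\e)$ is regular and hyperbolic.

\smallskip
\emph{Step 4: the limit.} The null subspace $\alpha_p$ is the graph of an isometry from the $(t,w)$-space to the $y$-space. Thus $w$ is a coordinate on $A_p$, and on that plane $|y|^2=1+|w|^2$ and $g_0=\frac12+|w|^2$. It follows that $F_0\equiv0$, and that the minimum is attained at a point $(1,h(p),0)$ with $h(p)\in S^2$.

The fibres of $h:\RP^3\to S^2$ are the lines $(1,y,0)$ with $|y|=1$. They form a Hopf fibration. Indeed, this is the usual description of the complex lines of $\C^2$ when $e$ is the K\"ahler bivector and the $y$-space consists of the anti-self-dual bivectors. Any other choice of $e$ and of the $y$-space is equivalent to that one under $SL_4(\R)$, whose image is the identity component of $O(3,3)$.

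The derivative of a Legendre transform in a parameter is minus the derivative of the original function at the dual point. We have $\nabla\tilde g_0(y,0)=(y,0)$. Therefore
\[
\frac{\D F_\e}{\D\e}(p)\Big|_{\e=0}=-(k-k_0)(h(p),0)=-\psi(h(p)).
\]
So $F_\e/\e$ extends smoothly to $\e=0$, with value $-\psi\circ h$. For this function too, zero is a regular value. Its zero level is a disjoint union of Hopf tori, which are hyperbolic.

The zero levels of $F_\e/\e$, for $0\le\e\le1$, thus form a hyperbolic isotopy which carries each component of $\Sigma(C)$ to a Hopf torus. By \S2.3, the latter is hyperbolically isotopic to a hyperboloid.
\end{proof}

%=====================================================================
\section{Proof of Theorem~\ref{main}}\label{s5}

\noindent\textbf{Proof of Theorem~\ref{main}a}.
By \S2.1, the space in question is $\mathcal S$. For $u\in\mathcal S$ let $\bar u$ be its mean value, and put
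\[
a_u=\operatorname{artanh}(\tau/|\Phi|),\qquad R_u=\max|\nabla u|^2 .
\]
These depend continuously on $u$. The pair $(u-\bar u,\,0)$ solves \eqref{eq} with data $(a_u,R_u)$, because the cut-off equals $1$ on this function. The pair $(0,0)$ solves it with data $(0,R_u)$. By Proposition~\ref{solve}, the formula
\[
(u,s)\longmapsto s\,\bar u+U(s\,a_u,\,R_u),\qquad0\le s\le1,
\]
defines a homotopy in $\mathcal S$ between the constant map $0$ and the identity.\fin

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor}}.
Suppose that $S$ satisfies (A3). A line joining $L_1$ to $L_2$ is made of two segments, each of which goes from one side of $S$ to the other. So each segment meets $S$ exactly once. In $T\times\R$, the surface $S$ is therefore the graph of a continuous function.

Let $d$ be the signed distance to $S$ in the flat metric, positive above $S$. Upward translations are isometries that map the upper side into itself. Hence $d$ is nondecreasing along the verticals. Near $S$ it is smooth, with nonzero differential.

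For small $\e\ge0$, the surfaces $\{d+\e u=0\}$ form a hyperbolic isotopy of $S$. For $\e>0$ they are star-shaped, since $\D_u(d+\e u)\ge\e$. Theorem~\ref{main}a now applies.\fin

\medskip
To place a surface on an oval cone we use the following result of Ghomi \cite{Ghomi}.

\begin{ghomi}
Let $M$ be a compact smooth submanifold of $\R^n$, and let $H_p$, $p\in M$, be a smooth family of hyperplanes. Suppose that each $H_p$ is the zero set of an affine function which is positive on $M\setminus\{p\}$ and whose restriction to $M$ has a nondegenerate minimum, equal to $0$, at $p$. Then $M$ lies on a smooth closed convex hypersurface of positive curvature that is tangent to $H_p$ at every $p\in M$.
\end{ghomi}

\noindent\textbf{Proof of Theorem~\ref{main}b}.
Let $U_1,U_2$ be the sides of $S$. Pushing two supporting lines slightly off $S$, we obtain lines $L_1\subset U_1$ and $L_2\subset U_2$. Orient them so that $\langle L_1,L_2\rangle>0$. We reserve the letter $\ell$ for supporting lines on the side $U_1$, normalised by $\langle\ell,L_2\rangle=1$. We write $\ell'$ for supporting lines on the side $U_2$, normalised by $\langle L_1,\ell'\rangle=1$.

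\smallskip
\noindent\textbf{Fact 1b}. {\itshape If $\ell$ and $\ell'$ touch $S$ at different points, then $\langle\ell,\ell'\rangle>0$.}

\smallskip
Each $U_i$ contains a line, so its preimage in $S^3$ is connected. The preimage of $S$ then has only two complementary components, so it is a single torus. By Alexander duality, the first rational homology of each of these components has rank one. The lines $\ell$ and $\ell'$ are disjoint and can be pushed into $U_1$ and $U_2$. Bilinearity of the linking number of the lifts gives
\[
\operatorname{lk}(\ell,\ell')\operatorname{lk}(L_1,L_2)=\operatorname{lk}(\ell,L_2)\operatorname{lk}(L_1,\ell')=1 ,
\]
which proves Fact 1b.

\smallskip
\noindent\textbf{Fact 2b}. {\itshape The supporting lines $\ell(x)$ and $\ell'(x)$ can be chosen to depend smoothly on $x\in S$.}

\smallskip
The tangent lines at $x$ with $\langle\ell,L_2\rangle=1$ form an affine line in $V$. Let $\ell_0,\ell_1$ be two supporting lines at $x$ on the side $U_1$, and put $\ell_s=(1-s)\ell_0+s\ell_1$ for $0\le s\le1$. By Fact 1b, $\ell_s$ misses the supporting lines $\ell'$ at all points other than $x$. Hence it meets $S$ only at $x$. By continuity in $s$, the set $\ell_s\setminus\{x\}$ lies in $U_1$.

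All the $\ell_s$ therefore belong to one of the two closed arcs of tangent lines bounded by the asymptotic lines at $x$. They fill the subarc between $\ell_0$ and $\ell_1$, so none of them is asymptotic. Thus the supporting lines at $x$ on the side $U_1$ form a convex set.

Being a supporting line is an open condition on a tangent line, so smooth local choices exist. A partition of unity gives a global choice $\ell(x)$. The same argument applies to $\ell'(x)$.

\smallskip
\noindent\textbf{Fact 3b}. {\itshape The function $p\mapsto\langle\ell(p),\ell'(x)\rangle$ on $S$ has a nondegenerate minimum at $p=x$.}

\smallskip
Near $x$, write $S$ in Monge form as the graph of $\frac12B(X,X)+O(|X|^3)$, with $X\in\R^2$. Let $a,b\in\R^2$ be the directions of $\ell(x)$ and $\ell'(x)$. Up to a nonvanishing factor, the product of two lines is the determinant of their directions and of a vector joining them. For the point $p$ over $X=\xi a+\eta b$, its part of lowest order is
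\[
\tfrac12B(X,X)\det(a,b)-B(X,a)\det(X,b)
=\tfrac12\det(a,b)\,\bigl(\eta^2B(b,b)-\xi^2B(a,a)\bigr).
\]
This quadratic form is definite, because $B(a,a)$ and $B(b,b)$ have opposite signs. By Fact 1b, the critical point is a minimum.

\smallskip
By Fact 3b, $\langle d\ell,\ell'\rangle$ vanishes identically on $S$. So the Hessian just computed equals $-\langle d\ell,d\ell'\rangle$, and $\ell$ is an immersion. It is injective, since $\ell(x)$ meets $S$ only at $x$.

We may now apply the Extension Theorem to the surface $\ell(S)$ in the affine hyperplane $\{\langle\,\cdot\,,L_2\rangle=1\}$, with the hyperplanes cut out by $\ell'(x)^\perp$. It provides an oval cone $C$ that has each $\ell(x)$ on its boundary, with normal $\ell'(x)$.

Both $\ell(x)$ and $\ell'(x)$ belong to $\alpha_x$, and they are different lines. So each $x\in S$ is a regular point of $\Sigma(C)$. By Lemma~\ref{regular}, $S$ is a component of $\Sigma(C)$. Proposition~\ref{cones} completes the proof.\fin

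\medskip
\noindent\textbf{Proof of Theorem~\ref{main}c}.
Fix three distinct points $p_1,p_2,p_3\in\C$. A holomorphic vector field $Y$ on $\CP^1$ is given by a polynomial of degree at most $2$. Those with $\max_j|Y(p_j)|=1$ form a compact set. Hence there are disjoint discs $D_j$, centred at the points $p_j$, such that for every such field
\[
|Y-Y(p_j)|<\tfrac12\quad\text{on }D_j,\qquad j=1,2,3 .
\]
Choose a smooth Jordan curve $\gamma$ whose outer unit normal takes every direction inside each $D_j$. It suffices to take a curve through the three points and to twist it by a full turn around each of them.

Then \emph{every nonzero holomorphic field points strictly outwards at some point of $\gamma$ and strictly inwards at another}. Indeed, normalise $Y$ as above, take $j$ with $|Y(p_j)|=1$, and look at the points of $\gamma\cap D_j$ where the normal is $\pm Y(p_j)$.

The Hopf torus $S=\pi^{-1}(\gamma)$ satisfies the hypothesis of (b), by \S2.3. Suppose that it satisfies (A3) for some lines $L_1,L_2$. Let $\psi$ be a regular defining function of $\gamma$, with $\psi\circ\pi<0$ on $L_1$. Let $P$ be the linear projection of $\R^4$ onto the plane of $L_2$ along the plane of $L_1$. It defines a vector field $Z$ on $\RP^3$ that runs along the segments from $L_1$ to $L_2$.

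Each of these segments crosses $S$ once, so $Z(\psi\circ\pi)\ge0$ on $S$. This function is not identically zero on $S$, since otherwise $S$ would contain whole segments.

Average $P$ under conjugation by the scalars $e^{it}$. The result is a complex linear operator, so it induces a holomorphic field $Y$ on $\CP^1$. The value of $Y\psi$ at a point is the mean of $Z(\psi\circ\pi)$ over the fibre. Thus $Y\psi$ is nonnegative on $\gamma$ and is not identically zero. This contradicts the choice of $\gamma$.\fin

%=====================================================================
\section{A priori estimates}\label{s6}

{\footnotesize We prove the bounds used for the existence part of Proposition~\ref{solve}. All constants depend only on $a$, $R$ and the fixed function $\chi$.\par}

\begin{proposition}\label{estimate}
Given $a$ and $R$, there are $\alpha\in(0,1)$ and $C>0$ with the following property. Let $(u,c)$ solve \eqref{eq} with data $(sa,R)$, where $0\le s\le1$. Assume that $u\in\mathcal S$ has mean value zero and that $\Phi:T\to\C\setminus0$ is null-homotopic. Then
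\[
|c|\le C,\qquad\|u\|_{C^{2,\alpha}}\le C,\qquad|\Phi|\ge1/C .
\]
\end{proposition}

\paragraph{6.1 The Constant and the Gradient.}
At a maximum of $u$ we have $\nabla u=0$ and $\tau=\Delta u\le0$. So $\mu\le0$ at that point, which means $sa+c\le0$. At a minimum the opposite inequality holds. Hence $|c|\le\max|a|$, and
\begin{equation}\label{kappa}
|\mu|\le\kappa:=\tanh\bigl(2\max|a|\bigr)<1 .
\end{equation}

We claim that $|\nabla u|^2\le R+1$. Suppose that $M=\max|\nabla u|$ satisfies $M^2>R+1$. Let $v$ be the derivative of $u$ along the constant unit vector that has the direction of $\nabla u$ at a point where this maximum is attained. Then $\max v=M$, and the set $\{v=M\}$ lies in the open set $\Omega=\{|\nabla u|^2>R+1\}$.

On $\Omega$ the equation reads $\tau=\tanh(c)\,|\Phi|$, and it does not involve the point of $T$ explicitly. Differentiating it, we see that $v$ satisfies on $\Omega$ a homogeneous linear elliptic equation without term of order zero. By the strong maximum principle, the set $\{v=M\}$ is open. It is also closed and nonempty, so $v\equiv M$. This is impossible, because $v$ has mean value zero.

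\paragraph{6.2 The Beltrami Inequality.}
The following fact is standard (cf.~\cite{AIM}).

\begin{lemma}\label{beltrami}
For each $\kappa<1$ there are $p>2$ and $C$ such that every smooth function $f:T\to\C$ with $|\Db f|\le\kappa|\D f|+h$ satisfies $\|\nabla f\|_{L^p}\le C\|h\|_{L^p}$.
\end{lemma}

\begin{proof}
The Fourier multiplier that sends $\Db f$ to $\D f$ has norm $1$ on $L^2(T)$. It is bounded on $L^4(T)$ by the Calder\'on--Zygmund theorem. By interpolation, its norm $N_p$ on $L^p(T)$ satisfies $\kappa N_p<1$ for some $p>2$. Then
\[
(1-\kappa N_p)\|\Db f\|_{L^p}\le\|h\|_{L^p},\qquad\|\D f\|_{L^p}\le N_p\|\Db f\|_{L^p}.\qedhere
\]
\end{proof}

By \eqref{tauPhi}, \eqref{kappa} and the gradient bound, the function $f=\D u$ satisfies $|\Db f|\le\kappa|\D f|+C$. So $D^2u$ is bounded in $L^p$. Since $|\nabla\mu|\le C(1+|D^2u|)$, we obtain
\begin{equation}\label{Lp}
\|D^2u\|_{L^p}+\|\Phi\|_{L^p}+\|\nabla\mu\|_{L^p}\le C .
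\end{equation}

\paragraph{6.3 Harnack Inequality for $\Phi$.}
The third derivatives of $u$ cancel in $\Db\Phi-\D\tau$. From \eqref{tauPhi} we get the Codazzi identity
\[
\Db\Phi-\D\tau=i\,\D_\f(u_\theta^2)+\D_\theta(u_\f^2)=2u_{\theta\f}\,(u_\f+iu_\theta).
\]
As $2|u_{\theta\f}|=|\operatorname{Im}\Phi|$, the right-hand side is at most $C|\Phi|$ in modulus.

Since $\Phi$ is null-homotopic, we can write $\Phi=e^W$ with $W:T\to\C$ smooth. Substitute $\tau=\mu|\Phi|$ into the identity and divide by $|\Phi|$:
\[
|\Db W|\le\kappa\,|\D\Re W|+|\D\mu|+C
\le\frac\kappa2\bigl(|\D W|+|\Db W|\bigr)+|\D\mu|+C .
\]
Because $\kappa/(2-\kappa)\le\kappa$, it follows that
\[
|\Db W|\le\kappa|\D W|+2|\D\mu|+2C .
\]
Lemma~\ref{beltrami} and \eqref{Lp} bound $\nabla W$ in $L^p$. By Morrey's inequality, $W$ is then bounded in $C^\alpha$ up to an additive constant, with $\alpha=1-2/p$. In particular,
\[
\max|\Phi|\le C\min|\Phi| .
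\]

\medskip
\noindent\textit{End of the proof of Proposition}~\ref{estimate}.
By \eqref{tauPhi}, the mean value of $\Phi$ is $2$ plus the mean value of $|\nabla u|^2$. So $\max|\Phi|\ge2$. On the other hand, $\min|\Phi|\le C$ by \eqref{Lp}. The Harnack inequality now bounds $|\Phi|$ from above and from below, and hence $\Phi=e^W$ is bounded in $C^\alpha$.

By \eqref{Lp}, the functions $\mu$ and $\nabla u$ are bounded in $C^\alpha$. So is $\tau=\mu|\Phi|$. Finally, \eqref{tauPhi} expresses the second derivatives of $u$ in terms of $\tau$, $\Phi$ and $\nabla u$. This bounds $u$ in $C^{2,\alpha}$.\fin

%=====================================================================
{\footnotesize
\begin{thebibliography}{99}

\bibitem{APS} \textbf{Andersson M.}, \textbf{Passare M.}, \textbf{Sigurdsson R.}, \textit{Complex Convexity and Analytic Functionals}, Birkh\"auser (2004).

\bibitem{Arnold88} \textbf{Arnold V.I.}, \textit{Ramified covering $\CP^2\to S^4$, hyperbolicity and projective topology}, Siberian Math. J. \textbf{29} (1988) 717--726.

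\bibitem{ArnoldP} \textbf{Arnold V.I.}, \textit{Arnold's Problems}, Springer and Phasis (2004).

\bibitem{AIM} \textbf{Astala K.}, \textbf{Iwaniec T.}, \textbf{Martin G.}, \textit{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press (2009).

\bibitem{BGLW} \textbf{Bauschke H.H.}, \textbf{Goebel R.}, \textbf{Lucet Y.}, \textbf{Wang X.}, \textit{The proximal average: basic theory}, SIAM J. Optim. \textbf{19} (2008) 766--785.

\bibitem{BW} \textbf{Bredon G.E.}, \textbf{Wood J.W.}, \textit{Non-orientable surfaces in orientable 3-manifolds}, Invent. Math. \textbf{7} (1969) 83--110.

\bibitem{Evans} \textbf{Evans L.C.}, \textit{Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh A \textbf{120} (1992) 245--265.

\bibitem{Ghomi} \textbf{Ghomi M.}, \textit{Strictly convex submanifolds and hypersurfaces of positive curvature}, J. Differential Geom. \textbf{57} (2001) 239--271.

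\bibitem{GT} \textbf{Gilbarg D.}, \textbf{Trudinger N.S.}, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer (1983).

\bibitem{GW} \textbf{Gluck H.}, \textbf{Warner F.W.}, \textit{Great circle fibrations of the three-sphere}, Duke Math. J. \textbf{50} (1983) 107--132.

\bibitem{KU} \textbf{Kazarian M.}, \textbf{Uribe-Vargas R.}, \textit{Characteristic points, fundamental cubic form and Euler characteristic of projective surfaces}, Moscow Math. J. \textbf{20}:3 (2020); arXiv:2005.03481.

\bibitem{KN1} \textbf{Khovanskii A.}, \textbf{Novikov D.}, \textit{Convex-concave body in $\RP^3$ contains a line}, Geom. Funct. Anal. \textbf{13} (2003); arXiv:math/0203200.

\bibitem{KN2} \textbf{Khovanskii A.}, \textbf{Novikov D.}, \textit{On affine hypersurfaces with everywhere nondegenerate second quadratic form}, Moscow Math. J. \textbf{6} (2006); arXiv:math/0203202.

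\bibitem{Nirenberg} \textbf{Nirenberg L.}, \textit{On nonlinear elliptic partial differential equations and H\"older continuity}, Comm. Pure Appl. Math. \textbf{6} (1953) 103--156.

\bibitem{OT} \textbf{Ovsienko V.}, \textbf{Tabachnikov S.}, \textit{Hyperbolic Carath\'eodory conjecture}, Proc. Steklov Inst. Math. \textbf{258} (2007) 178--193.

\bibitem{Pinkall} \textbf{Pinkall U.}, \textit{Hopf tori in $S^3$}, Invent. Math. \textbf{81} (1985) 379--386.

\end{thebibliography}
}

\end{document}
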